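# Purely damped and long-lived quasinormal modes of scalar-type Proca and Maxwell fields in $d$-dimensional Schwarzschild-AdS black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalar-type Proca and Maxwell quasinormal modes (QNMs) of $d$-dimensional Schwarzschild-AdS black holes are studied analytically. Low purely damped modes of these fields were previously known from numerical integration and from expansions at large horizon radius or small momentum. We treat them without any expansion. For $d\geq5$, and for every horizon radius, field mass and multipole, we prove that there is exactly one purely imaginary frequency with damping rate below the surface gravity when an explicit polynomial is negative, and none otherwise. The rate obeys two-sided bounds with optimal constants. For a field of mass $\mu$ it is never smaller than $2\mu\sqrt{\ell(\ell+d-3)}/(d-3)$, and for light fields this value is attained. Existence criteria are also given in $d=4$. For small black holes we derive in closed form the leading decay rates of both coupled Proca polarizations, for all dimensions, multipoles and overtones. Mode stability of the coupled sector and its isospectrality relations for large black holes are established as well.

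## I. INTRODUCTION

A field outside an anti-de Sitter (AdS) black hole with a reflecting boundary loses energy only through the horizon, at rates given by its QNMs. The loss can be slow for two reasons. A small black hole absorbs very little, so the normal modes of AdS survive as weakly damped oscillations. Around a large black hole, a conserved or nearly conserved charge has to diffuse, which produces a purely imaginary frequency close to zero. Scalar-type perturbations of spin-1 fields display both effects.

Three lines of earlier work bear on this problem.

The first concerns the spectra. Scalar and Maxwell QNMs of Schwarzschild-AdS were computed in [1,2], the Proca monopole in [3], and higher Proca multipoles in four dimensions in [4]. The Proca normal modes of pure AdS in $d$ dimensions were found in [5]. Long-lived scalar modes of large angular momentum were constructed rigorously in [6].

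The second concerns the coupling of the two scalar-type Proca degrees of freedom, studied for Schwarzschild in [7]. Building on work of Lunin [8], Frolov, Krtouš, Kubizňák and Santos (FKKS) separated the Proca equation on Kerr-NUT-(A)dS spacetimes [9]. The static limit of their ansatz decouples the scalar-type sector, as shown for $d=4$ in [4,10] and for $d=5$ in [11]. The last work also computed five-dimensional small black hole frequencies from the Painlevé VI tau function.

The third comes from holography. The charge diffusion mode of a black brane was obtained at small momentum in [12,13]. A small vector mass gives it a gap [14], which was computed for five bulk dimensions in [15]. Blake, Davison and Vegh showed that a horizon expansion locates special points, called pole-skipping points, and gave examples in which the diffusion mode passes through them [16]. The planar pole-skipping points of massive vectors were found in [17].

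The work closest to ours is that of Lopes, Fernandes and Lemos [18]. For large black holes in $d\geq5$ they found, numerically and by a first-order expansion, the scalar-type Maxwell mode

$$
\omega\simeq-\frac{iL}{(d-3)r_{\rm h}},\qquad L\equiv\ell(\ell+d-3), \tag{1}
$$

where $r_{\rm h}$ is the horizon radius and $\ell$ the multipole number. They also obtained small black hole decay rates for the decoupled sectors. For the coupled Proca sector, their evidence for purely damped modes, stability and isospectrality was numerical, and the coupling prevented them from matching solutions for small black holes.

Our main result replaces Eq. (1) by a statement valid at any radius and mass. Let $\kappa$ be the surface gravity. For $d\geq5$, a scalar-type QNM $\omega=-i\sigma$ with $0<\sigma<\kappa$ exists if and only if

$$
\Delta\equiv(L+\mu^2r_{\rm h}^2)^2+2\kappa r_{\rm h}(L-\mu^2r_{\rm h}^2)-(d-2)(d-4)\kappa^2r_{\rm h}^2<0 . \tag{2}
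$$

The frequency is then unique and satisfies

$$
\frac{L+\mu^2r_{\rm h}^2}{(d-2)r_{\rm h}}<\sigma<\frac{L+\mu^2r_{\rm h}^2}{(d-4)r_{\rm h}} . \tag{3}
$$

The equation $\Delta=0$ is a pole-skipping condition of the kind found in [16,17]. What is new is that this local condition decides the global existence question, together with the uniqueness and the bounds. Our second result is Eq. (32), the small black hole decay rate of the coupled sector.

In Sec. II we put the radial equations in first-order form. In Sec. III we discuss boundary conditions, stability and isospectrality. Sec. IV treats the purely damped modes, Sec. V treats small black holes, and Sec. VI concludes. The AdS length is set to one, and a prime on a radial function means $d/dr$.

## II. LINEAR PROCA AND MAXWELL FIELD PERTURBATIONS IN SCHWARZSCHILD-ADS

### A. Proca field perturbations

#### 1. The radial equations

With $n\equiv d-3\geq1$, the background is

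$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_{d-2}^2,\qquad f=1+r^2-(1+r_{\rm h}^2)\Big(\frac{r_{\rm h}}{r}\Big)^{n}. \tag{4}
$$

The surface gravity $\kappa=f'(r_{\rm h})/2$ satisfies $2\kappa r_{\rm h}=n+(n+2)r_{\rm h}^2$, and $dr_*=dr/f$. As in [18], static solutions are left aside, so $\omega\neq0$. We define

$$
\sigma=i\omega,\qquad \alpha=\frac{\mu^2}{\sigma},\qquad \beta=\frac{L}{\sigma},\qquad \nu=\sqrt{\frac{n^2}{4}+\mu^2}. \tag{5}
$$

The Proca equation $\nabla_NF^{MN}+\mu^2A^M=0$, with $F=dA$ and $\mu>0$, implies $\nabla_MA^M=0$. For a scalar harmonic $Y$ with Laplace eigenvalue $-L$ we write

$$
A=e^{-\sigma t}\Big[\Big(a\,dt+\frac{b}{f}\,dr\Big)Y+c\,dY\Big],\qquad F_{tr}=e^{-\sigma t}E\,Y . \tag{6}
$$

The variables of [18] are $u_1=r^{d/2-1}b$ and $u_2=Lr^{d/2-2}c$. The definition of $E$, the divergence condition, and the $t$ and $r$ components of the field equation read

$$
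\begin{aligned}
a'&=-\frac{\sigma b}{f}-E, &\qquad r^{-n-1}(r^{n+1}b)'&=-\frac{\sigma a}{f}+\frac{Lc}{r^2},\\
fr^{1-n}(r^{n+1}E)'&=-\sigma Lc-(L+\mu^2r^2)a, &\qquad Lfc'&=(L+\mu^2r^2)b-\sigma r^2E .
\end{aligned} \tag{7}
$$

The angular component follows from these through the identity $\nabla_M\nabla_NF^{MN}=0$.

#### 2. The two polarizations

For $\ell\geq1$ we trade $E$ and $c$ for

$$
\tilde a=r(E-\alpha b),\qquad \tilde b=\frac{Lc+\beta a}{r}. \tag{8}
$$

In terms of $\mathbf a=(a,\tilde a)^T$ and $\mathbf b=(b,\tilde b)^T$, Eqs. (7) become

$$
\mathbf a'=-\frac{\boldsymbol\Lambda}{r}\mathbf a-\Big(\frac\sigma f+\alpha\Big)\mathbf b,\qquad
\mathbf b'=-\frac{n+1-\boldsymbol\Lambda}{r}\mathbf b-\Big(\frac\sigma f+\frac{\beta}{r^2}\Big)\mathbf a,\qquad
\boldsymbol\Lambda=\begin{pmatrix}0&1\\-\alpha\beta&n\end{pmatrix}. \tag{9}
$$

All the coupling is in the constant matrix $\boldsymbol\Lambda$. Its eigenvalues solve $\lambda(n-\lambda)=\alpha\beta$, that is,

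$$
\lambda_\pm=\frac n2\pm\sqrt{\frac{n^2}{4}+\frac{\mu^2L}{\omega^2}} . \tag{10}
$$

Along the eigenvector $(1,\lambda)^T$ the system reduces to

$$
a'=-\frac{\lambda}{r}a-\Big(\frac\sigma f+\alpha\Big)b,\qquad
b'=-\frac{n+1-\lambda}{r}b-\Big(\frac\sigma f+\frac{\beta}{r^2}\Big)a . \tag{11}
$$

The root $\lambda_+$ is the electromagnetic polarization and $\lambda_-$ the nonelectromagnetic one. This is the FKKS decoupling [9–11] in first-order form. The form (11) is useful because it has no singular point between the horizon and infinity.

For the monopole, the last of Eqs. (7) gives $E=\alpha b$. One then finds Eq. (11) with $\lambda=\beta=0$.

### B. Maxwell field perturbations

For $\mu=0$ and $\ell\geq1$, the pair $(\tilde a,\tilde b)$ is gauge invariant and solves Eq. (11) with $\lambda=n$ and $\alpha=0$. The master variable of [18] is $u_{12}=\sigma r^{d/2-1}\tilde a/L$. Thus Eq. (11) describes every scalar-type perturbation of either field.

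## III. ANALYTICAL PROPERTIES OF THE SCALAR-TYPE QUASINORMAL MODES

### A. Asymptotic behavior and boundary conditions

#### 1. Proca field perturbations

The horizon is a regular singular point of Eq. (11), with Frobenius solutions

$$
(a,b)_{\rm in}=e^{-\sigma r_*}\big[(1,1)+O(r-r_{\rm h})\big],\qquad
(a,b)_{\rm out}=e^{\sigma r_*}\big[(1,-1)+O(r-r_{\rm h})\big]. \tag{12}
$$

The brackets are analytic in $r$ and in the parameters. The ingoing series exists unless $\sigma/\kappa$ is a positive integer, values that we never need. The outgoing series is used only for $\sigma>0$.

Infinity is a regular singular point too. There Eq. (9) reads

$$
r\frac{d}{dr}\begin{pmatrix}\mathbf a\\ r\mathbf b\end{pmatrix}
=-\Big[\frac n2+\mathbf M+O(r^{-2})\Big]\begin{pmatrix}\mathbf a\\ r\mathbf b\end{pmatrix},\qquad
\mathbf M=\begin{pmatrix}\boldsymbol\Lambda-\frac n2&\alpha\\ \sigma+\beta&\frac n2-\boldsymbol\Lambda\end{pmatrix}. \tag{13}
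$$

The matrix $\mathbf M$ is traceless and $\mathbf M^2=\nu^2$. Hence a subspace of half the dimension of the solution space satisfies

$$
\mathbf a,\ r\mathbf b=O(r^{-n/2-\nu}). \tag{14}
$$

We call these the Dirichlet solutions. They are given by Frobenius series in $1/r$ that are analytic in the parameters.

Eq. (14) gives $u_{1,2}=O(r^{-1/2-\nu})$, and ingoing solutions of Eq. (9) give ingoing $u_{1,2}$. Each condition selects a two-dimensional space in either set of variables, so our boundary conditions are those of [18].

A frequency is a QNM frequency of Eq. (9) if and only if it is one of Eq. (11) for some root $\lambda$. Indeed, a mode of Eq. (11) multiplied by the eigenvector is a mode of Eq. (9). Conversely, bring $\boldsymbol\Lambda$ to triangular form. One component of a mode then solves Eq. (11), and if it vanishes the other does. This includes the case $\lambda_+=\lambda_-$.

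#### 2. Maxwell field perturbations

For the Maxwell field, Eq. (14) gives $u_{12}\sim r^{2-d/2}$ without a logarithm. This is the condition imposed in [18] for $d\geq5$.

In $d=4$ it gives $du_{12}/dr_*\propto r\tilde b\to0$, whereas [18] imposes $u_{12}\to0$. The massless limit of the Proca problem is therefore the Neumann problem, which accounts for the discontinuity reported there. From now on Maxwell fields are considered only for $d\geq5$.

### B. Linear stability

The decoupled sectors were shown to be mode stable in [18]. For the coupled sector, $\mu>0$ and $\ell\geq1$, the usual positive energy argument applies once the physical energy flux is used. Let $\mathbf G={\rm diag}(\mu^2L,|\sigma|^2)$ and $J=r^{n+1}\,{\rm Re}(\mathbf a^\dagger\mathbf G\mathbf b)$. Eq. (9) gives

$$
J'=-({\rm Re}\,\sigma)\,r^{n+1}\Big[\frac{\mathbf a^\dagger\mathbf G\mathbf a+\mathbf b^\dagger\mathbf G\mathbf b}{f}
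+L\Big|\frac{\tilde a}{r}+\alpha b\Big|^2+\mu^2\Big|\tilde b-\frac{\beta a}{r}\Big|^2\Big]. \tag{15}
$$

For a QNM, $J$ vanishes at infinity. If ${\rm Re}\,\sigma<0$, it also vanishes at the horizon while being strictly increasing, which is impossible. If ${\rm Re}\,\sigma=0$, it is constant, but its horizon limit is $r_{\rm h}^{n+1}\mathbf a^\dagger\mathbf G\mathbf a>0$. Therefore every QNM of the coupled sector has ${\rm Im}\,\omega=-{\rm Re}\,\sigma<0$.

### C. Isospectrality in large black holes

Rescale $r\to r_{\rm h}r$, $\sigma\to r_{\rm h}\sigma$ and $f\to r_{\rm h}^2f$. Eq. (11) keeps its form, with $L$ replaced by $L/r_{\rm h}^2$, and it is analytic in $r_{\rm h}^{-2}$ near zero.

At $r_{\rm h}^{-2}=0$ one has $f=r^2-r^{-n}$, $\beta=0$, $\lambda_-=0$ and $\lambda_+=n$. The first root gives the monopole system. For the second, eliminating $a$ gives

$$
r^{1-n}\big(r^{n-1}f(rb)'\big)'=\Big(\frac{\sigma^2}{f}+\mu^2\Big)rb . \tag{16}
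$$

This is the limit of the vector-type equation of [18], with $u_3=r^{(n+1)/2}b$ and the same boundary conditions.

In each sector, the Wronskian of the ingoing and Dirichlet solutions is analytic in $(\sigma,r_{\rm h}^{-2})$ away from $\sigma/\kappa=0,1,2,\dots$. Its limit does not vanish identically. Indeed, for $\sigma<0$ Eq. (11) makes $r^{n+1}ab$ strictly increasing, so it cannot vanish at both ends.

Hurwitz's theorem now applies. Away from those exceptional values, the frequencies $\omega/r_{\rm h}$ of the electromagnetic polarization have the same limits as the vector-type ones, as observed numerically in [18]. The nonelectromagnetic frequencies have the same limits as the monopole ones.

## IV. LOW PURELY DAMPED MODES FOR BLACK HOLES OF ANY SIZE

### A. Initial considerations

We call $\omega=-i\sigma$ a *low frequency* if it is a scalar-type QNM frequency with $0<\sigma<\kappa$. We consider the Proca field with $\ell\geq0$ and $d\geq4$, and the Maxwell field with $\ell\geq1$ and $d\geq5$. We prove the following statements.

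**(i)** For $d\geq5$ there is exactly one low frequency if $\Delta<0$ and none if $\Delta\geq0$. The same holds for the monopole in $d=4$.

**(ii)** Every low frequency satisfies

$$
\Big|(d-3)\sigma-\frac{L+\mu^2r_{\rm h}^2}{r_{\rm h}}\Big|<\min\Big(\sigma,\frac{\sigma^2}{r_{\rm h}}\Big). \tag{17}
$$

For $d\geq5$ this implies Eq. (3), in which neither $d-2$ nor $d-4$ can be improved.

**(iii)** Every low frequency satisfies

$$
\sigma\geq\frac{2\mu\sqrt L}{d-3}. \tag{18}
$$

If $\ell\geq1$ and $0<4\mu^2\leq(d-1)(d-3)$, equality holds for some $r_{\rm h}$.

**(iv)** For $d=4$ there is at least one low frequency if $\Delta<0$, and also if $L+\mu^2r_{\rm h}^2\leq r_{\rm h}^2/4$.

The idea is to join the two polarizations into a single real curve. We find the sign of the outgoing amplitude near the ends of this curve, and show that it can cross zero in only one direction. Throughout this section $0<\sigma<\kappa$. The upper limit enters through the fact that $(r-r_{\rm h})e^{-2\sigma r_*}\to0$ at the horizon.

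### B. Method

#### 1. Reality of the polarization

For a nonzero Dirichlet solution of Eq. (11), let $X=r^{n+1}a\bar b$. Then $X\to0$ at infinity, and

$$
X'=-\frac{2i\,{\rm Im}\,\lambda}{r}X-r^{n+1}\Big[\Big(\frac\sigma f+\alpha\Big)|b|^2+\Big(\frac\sigma f+\frac\beta{r^2}\Big)|a|^2\Big]. \tag{19}
$$

Suppose that $\lambda$ is not real. Then $({\rm Im}\,\lambda)^2=\alpha\beta-n^2/4<\alpha\beta$, so that

$$
\frac{2|{\rm Im}\,\lambda|\,|ab|}{r}\leq\alpha|b|^2+\frac{\beta|a|^2}{r^2}.
$$

Hence ${\rm Re}\,X'<0$ and ${\rm Re}\,X>0$. It follows that ${\rm Im}\,X'=-2({\rm Im}\,\lambda)({\rm Re}\,X)/r$ has a strict sign, so ${\rm Im}\,X$ cannot tend to zero at the horizon.

For an ingoing solution, however, Eq. (12) gives ${\rm Im}\,X=O\big((r-r_{\rm h})e^{-2\sigma r_*}\big)\to0$. A low mode therefore has real $\lambda$. By Eq. (10), this proves Eq. (18).

#### 2. The polarization curve and the outgoing amplitude

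The admissible pairs $(\sigma,\lambda)$ with $\sigma>0$ and $\lambda$ real correspond one to one to a radius $r_0>0$, through

$$
\sigma=\frac1n\Big(\frac{L}{r_0}+\mu^2r_0\Big),\qquad \lambda=\frac{\beta}{r_0},\qquad n-\lambda=\alpha r_0 . \tag{20}
$$

This includes the Maxwell and monopole cases. Since $\sigma$ is convex in $r_0$, the condition $\sigma<\kappa$ defines an open interval $I=(r_-,r_+)$, possibly empty. For the Maxwell field $r_+=\infty$, and for the monopole $r_-=0$.

Let $r_0\in I$ and take the Dirichlet solution to be real. Eq. (19) shows that $ab>0$ for all $r>r_{\rm h}$. The ratio $\rho=rb/a$ is thus positive, and it obeys the Riccati equation

$$
r\rho'=\frac\sigma f(\rho^2-r^2)+\rho\,\eta(\rho),\qquad
\eta(\rho)\equiv\alpha\rho-\frac\beta\rho+2\lambda-n=(\rho-r_0)\Big(\alpha+\frac\lambda\rho\Big). \tag{21}
$$

The function $\eta$ is strictly increasing, and we write $\eta_{\rm h}=\eta(r_{\rm h})$.

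By Eq. (13), $\rho$ tends at infinity to $\rho_\infty=(\sigma+\beta)/(\nu+\lambda-n/2)$. This is the only positive zero of the polynomial $\rho\,\eta(\rho)-\sigma$, whose slope there is $2\nu$. Consequently

$$
2\alpha\rho_\infty+2\lambda-n=2\nu,\qquad\qquad r_{\rm h}\geq\rho_\infty\iff r_{\rm h}\eta_{\rm h}\geq\sigma . \tag{22}
$$

We normalize $r^{n/2+\nu}a\to1$ and $r_*\to0$ at infinity, so that $a,b>0$, and decompose

$$
(a,b)=B\,(a,b)_{\rm in}+\tfrac12C\,(a,b)_{\rm out}. \tag{23}
$$

Positivity of $a$ and $b$ forces $B>0$. The amplitude $C$ is a real analytic function of $r_0$ and $r_{\rm h}$. The low modes are its zeros with $r_0\in I$.

#### 3. The sign of the outgoing amplitude

We now show that

$$
\begin{aligned}
C\leq0&\ \Longrightarrow\ \eta_{\rm h}<\min(1,\sigma/r_{\rm h}),\\
C\geq0&\ \Longrightarrow\ \eta_{\rm h}>\sigma/\kappa,\\
C=0&\ \Longrightarrow\ r_{\rm h}<\rho(r)<r\quad\text{for all } r>r_{\rm h}.
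\end{aligned} \tag{24}
$$

We compare $\rho$ with the two functions $g_1=r$ and $g_2=r_{\rm h}$. Define positive integrating factors by

$$
\frac{r\mathcal I_j'}{\mathcal I_j}=-\Big(\frac\sigma f+\alpha\Big)(\rho+g_j)-2\lambda+n .
$$

Eq. (23) gives $\rho+g_j=2r+O\big((r-r_{\rm h})^{\sigma/\kappa}\big)$, so we may normalize $\mathcal I_je^{2\sigma r_*}\to1$ at the horizon. By Eqs. (21) and (23), the functions $w_j=\mathcal I_j(\rho-g_j)$ satisfy

$$
w_j(r_{\rm h})=-\frac{r_{\rm h}C}{B},\qquad
w_1'=\mathcal I_1\big[\eta(r)-1\big],\qquad
w_2'=\frac{\mathcal I_2}{r}\big[r_{\rm h}\eta_{\rm h}-\sigma\varphi(r)\big], \tag{25}
$$

where $\varphi=(r^2-r_{\rm h}^2)/f$. We have

$$
\frac1\varphi=1+(1+r_{\rm h}^2)\,\frac{1-(r_{\rm h}/r)^n}{r^2-r_{\rm h}^2}.
$$

The last fraction is a chord slope of a strictly concave function of $r^2$. Thus $\varphi$ increases strictly, from $r_{\rm h}/\kappa$ at the horizon to $1$ at infinity.

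*First implication.* Let $C\leq0$. If $\eta_{\rm h}\geq1$, then $w_1>0$, so $\rho>r$ everywhere. This contradicts $\rho\to\rho_\infty$. If $r_{\rm h}\eta_{\rm h}\geq\sigma$, then $w_2$ is positive and increasing. But Eq. (22) then gives $r_{\rm h}\geq\rho_\infty$, so $r\mathcal I_2'/\mathcal I_2$ has a limit at most $-2\nu$ at infinity. Hence $w_2\to0$, again a contradiction.

*Second implication.* Let $C\geq0$ and suppose $\eta_{\rm h}\leq\sigma/\kappa$. Then $w_2<0$, and so $\rho_\infty\leq r_{\rm h}$. Eq. (22) gives $\sigma\leq r_{\rm h}\eta_{\rm h}\leq\sigma r_{\rm h}/\kappa<\sigma$, which is impossible.

*Third implication.* Let $C=0$. The function $w_1$ starts at zero and is negative for large $r$. Its derivative changes sign at most once, from negative to positive, so $w_1<0$ throughout. The function $w_2$ starts at zero and is positive for large $r$, because $r_{\rm h}\eta_{\rm h}<\sigma$ implies $\rho_\infty>r_{\rm h}$. Its derivative changes sign at most once, from positive to negative, so $w_2>0$ throughout. This proves Eq. (24).

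#### 4. The direction of crossing

Let a dot denote $r_0\,\partial/\partial r_0$ at fixed $r$, $r_{\rm h}$, $L$ and $\mu$, and put $\epsilon=1-2\lambda/n\in[-1,1]$. Eq. (20) gives

$$
\dot\sigma=\epsilon\sigma,\qquad\dot\alpha=-\epsilon\alpha,\qquad\dot\beta=-\epsilon\beta,\qquad\dot\epsilon=1-\epsilon^2 .
$$

We show that $\dot C<0$ at every zero of $C$, provided that $n\geq2$ or $\epsilon\geq0$. Define

$$
S=\frac\sigma f\,\frac{r^2-\rho^2}{\rho},\qquad Q=\frac\sigma f\,\frac{r^2+\rho^2}{\rho}+\alpha\rho+\frac\beta\rho .
$$

Eq. (19) becomes $rX'=-QX$. Dividing Eq. (21) by $\rho$ and applying the dot gives

$$
r\Big(\frac{\dot\rho}{\rho}\Big)'=Q\,\frac{\dot\rho}{\rho}-n-\epsilon\big[S+\eta(\rho)\big].
$$

The product $X\dot\rho/\rho=r^{n+1}(a\dot b-\dot ab)$ vanishes at infinity. When $C=0$ it tends to $-r_{\rm h}^{n+1}B\dot C$ at the horizon, because the derivative of the ingoing solution contributes only $O\big((r-r_{\rm h})e^{-2\sigma r_*}\big)$. Therefore

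$$
-r_{\rm h}^{n+1}B\dot C=\int_{r_{\rm h}}^\infty X\Big(n+\epsilon\big[S+\eta(\rho)\big]\Big)\frac{dr}{r}. \tag{26}
$$

By Eq. (24), $S>0$ and $\eta(\rho)>\eta_{\rm h}>0$. So $\dot C<0$ if $\epsilon\geq0$.

For $\epsilon<0$ we add a total derivative. Let

$$
h=\frac{r^2-r_{\rm h}^2}{r^2+r_{\rm h}^2},\qquad \tau=\frac{2rr_{\rm h}}{r^2+r_{\rm h}^2}\in(0,1].
$$

These satisfy $rh'=\tau^2$, $(1-h)r=\tau r_{\rm h}$ and $(1+h)/r=\tau/r_{\rm h}$. Since $Xh$ vanishes at both ends, $\int X(\tau^2-Qh)\,dr/r=0$. The factor multiplying $X$ in Eq. (26) may thus be replaced by $n-|\epsilon|T$, where

$$
T=\frac{\sigma}{f\rho}\big[r^2-\rho^2-h(r^2+\rho^2)\big]+(1-h)\alpha\rho-(1+h)\frac\beta\rho+n|\epsilon|+\tau^2 .
$$

The square bracket is negative because $\rho>r_{\rm h}$. In the next two terms we use $\rho<r$, and then we use $\eta_{\rm h}<1$. For $n\geq2$ this gives

$$
T<\tau\eta_{\rm h}+(1-\tau)n|\epsilon|+\tau^2<2\tau+(1-\tau)n\leq n . \tag{27}
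$$

The integrand is again positive, and $\dot C<0$.

A function with negative derivative at each of its zeros has at most one zero in an interval. There is therefore at most one low frequency for $d\geq5$. The same is true for the monopole in $d=4$, which has $\epsilon=1$.

### C. Existence and bounds

#### 1. The existence criterion

At an endpoint $r_\mp$ of $I$ where $\sigma=\kappa$, the polarization is $\lambda_\pm$. Eqs. (10) and (21) give

$$
\kappa r_{\rm h}(\eta_{\rm h}-1)=\mu^2r_{\rm h}^2-L-\kappa r_{\rm h}\pm r_{\rm h}\sqrt{n^2\kappa^2-4\mu^2L}.
$$

On the other hand, Eq. (2) can be written as

$$
\Delta=(\mu^2r_{\rm h}^2-L-\kappa r_{\rm h})^2-r_{\rm h}^2(n^2\kappa^2-4\mu^2L).
$$

For $\mu,L>0$ it follows that

$$
\Delta<0\iff I\neq\emptyset\quad\text{and}\quad\eta_{\rm h}\big|_{r_-}>1>\eta_{\rm h}\big|_{r_+}. \tag{28}
$$

The two remaining cases obey the same equivalence, with the endpoint values read as limits:

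- For the Maxwell field, $\eta_{\rm h}|_{r_+}=-\infty$, and both sides reduce to $L<(n-1)\kappa r_{\rm h}$.
- For the monopole, $\eta_{\rm h}|_{r_-}=+\infty$, and both sides reduce to $\mu^2r_{\rm h}<(n+1)\kappa$.

Suppose $\Delta<0$. Near $r_-$ we have $\eta_{\rm h}>1$, so $C>0$ by Eq. (24). Near $r_+$ we have $\eta_{\rm h}<\sigma/\kappa$, so $C<0$. Hence $C$ has a zero, for any $d\geq4$.

Conversely, suppose that a low mode exists. Since $\sigma\eta_{\rm h}=\mu^2r_{\rm h}-L/r_{\rm h}-n\dot\sigma$ and $\ddot\sigma=\sigma$, we have

$$
r_0\frac{\partial}{\partial r_0}(\sigma\eta_{\rm h}-\sigma)=-\sigma(n+\epsilon),\qquad
r_0\frac{\partial}{\partial r_0}\Big(\sigma\eta_{\rm h}-\frac{\sigma^2}{\kappa}\Big)=-\sigma\Big(n+\frac{2\epsilon\sigma}{\kappa}\Big).
$$

Both derivatives are negative on $I$ if $n\geq2$, and also for the monopole. At the mode, Eq. (24) makes the first function negative and the second positive. The first is then negative at $r_+$ when $r_+<\infty$, and the second is positive at $r_-$ when $r_->0$. Since $\sigma=\kappa$ at such endpoints, the right side of Eq. (28) holds. Together with uniqueness, this proves (i).

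For the second criterion in (iv), let $n=1$ and $L+\mu^2r_{\rm h}^2\leq r_{\rm h}^2/4$. For $r_{\rm h}/2\leq r_0\leq r_{\rm h}$ we have $\sigma\leq r_{\rm h}/2<\kappa$. At $r_0=r_{\rm h}$ we have $\eta_{\rm h}=0$, so $C<0$. At $r_0=r_{\rm h}/2$ we have $\eta_{\rm h}=1-\lambda/2\geq1/2\geq\sigma/r_{\rm h}$, so $C>0$. A zero lies in between, which proves (iv).

#### 2. Proca field perturbations

By Eqs. (21) and (24), every low mode of either field satisfies

$$
\frac{\sigma^2}{\kappa}<\sigma\eta_{\rm h}=(r_{\rm h}-r_0)\Big(\frac{L}{r_0r_{\rm h}}+\mu^2\Big)<\min\Big(\sigma,\frac{\sigma^2}{r_{\rm h}}\Big). \tag{29}
$$

Eq. (20) gives

$$
n\sigma-\frac{L+\mu^2r_{\rm h}^2}{r_{\rm h}}=(r_{\rm h}-r_0)\Big(\frac{L}{r_0r_{\rm h}}-\mu^2\Big),
$$

whose modulus is at most $\sigma\eta_{\rm h}$. This proves Eq. (17), and hence Eq. (3).

For the monopole we obtain $\mu^2r_{\rm h}/(d-2)<\sigma<\kappa$. The two sides merge as $\mu^2r_{\rm h}$ increases to the threshold $(d-2)\kappa$. The lower bound in Eq. (3) is therefore optimal.

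To finish (iii), fix $r_0=\sqrt L/\mu$, so that $\sigma=2\mu\sqrt L/n=2\mu^2r_0/n$, and vary $r_{\rm h}\geq r_0$. If $4\mu^2\leq n(n+2)$, then $\sigma\leq(n+2)r_{\rm h}/2<\kappa$ over this whole range. At $r_{\rm h}=r_0$ we have $\eta_{\rm h}=0$ and $C<0$. For large $r_{\rm h}$ we have $\eta_{\rm h}>1$ and $C>0$. At some radius in between, $\omega=-2i\mu\sqrt L/(d-3)$ is an exact QNM frequency. The two polarizations coincide there.

#### 3. Maxwell field perturbations

For $\mu=0$, statement (i) says that the low mode exists precisely when

$$
2\ell(\ell+d-3)<(d-4)\big[(d-1)r_{\rm h}^2+d-3\big]. \tag{30}
$$

Eq. (29) becomes

$$
\frac{\sigma^2}{\kappa}<(d-3)\sigma-\frac{L}{r_{\rm h}}<\min\Big(\sigma,\frac{\sigma^2}{r_{\rm h}}\Big). \tag{31}
$$

Thus Eq. (1) always underestimates the damping rate, by an amount that is bounded on both sides.

Take $\ell$ large enough for Eq. (30) to define a positive threshold radius, and let $r_{\rm h}$ decrease to it. Then $L/r_{\rm h}\to(n-1)\kappa$. For $n\geq2$, the function $n\sigma-\sigma^2/\kappa$ increases strictly on $[0,\kappa]$ and ends at $(n-1)\kappa$. The first inequality in Eq. (31) therefore forces $\sigma\to\kappa$. The upper bound in Eq. (3) is approached, which completes the proof of (ii).

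### D. Comments

The Maxwell mode is not restricted to large black holes. For $\ell=1$, Eq. (30) requires $r_{\rm h}>1$ in $d=5$ and $r_{\rm h}^2>1/5$ in $d=6$. For $d\geq7$ it holds at every radius.

Eq. (17) gives

$$
\omega\simeq-\frac{i}{d-3}\Big(\frac{L}{r_{\rm h}}+\mu^2r_{\rm h}\Big),
$$

with relative error smaller than $\sigma/[(d-3)r_{\rm h}]$. This explains the linear growth with $r_{\rm h}$ seen numerically in [18]. For $d=5$ it agrees with the planar expansion of [15].

The monopole mode exists for all the parameters tabulated in [18], and Eq. (29) gives $\sigma<\mu^2r_{\rm h}/(d-3)$. At $r_{\rm h}=1$ and $r_{\rm h}=100$ it is less damped than the oscillating monopole modes listed there.

For the ingoing solution, Eq. (21) evaluated at the horizon gives $(1-\sigma/\kappa)(\rho'-1)=\eta_{\rm h}-1$. This degenerates at $\sigma=\kappa$ and $\eta_{\rm h}=1$, which identifies the threshold with a pole-skipping point.

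Apart from its asymptotics, the proofs of (i) and Eq. (17) use $f$ only through the monotonicity of $\varphi$. They therefore hold also for the black brane $f=r^2-r_{\rm h}^{d-1}/r^{d-3}$, with $L$ the squared wave number. For $d\geq5$ this proves that the Maxwell diffusion mode remains purely imaginary until it reaches the pole-skipping point at $\omega=-i\kappa$.

## V. DECAY RATES FOR SMALL SCHWARZSCHILD-ADS BLACK HOLES

### A. Preamble

Fix $d\geq4$, $\ell\geq1$ and $\mu>0$, and define

$$
p=\ell+\frac n2,\qquad\omega_k=2k+p+\nu,\qquad\theta_\pm=p\,\omega_k\pm\sqrt{\frac{n^2\omega_k^2}{4}+\mu^2L}.
$$

The $\omega_k$ are the scalar-type normal frequencies of pure AdS. The level $k=0$ is simple and the others are double [5].

Take $k\geq0$ for the polarization $\lambda_+$ and $k\geq1$ for $\lambda_-$. We prove that a sufficiently small disk around $\omega_k$ contains exactly one QNM frequency of that polarization for all small $r_{\rm h}$. As $r_{\rm h}\to0$ it tends to $\omega_k$, and

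$$
{\rm Im}\,\omega=-\frac{\omega_k(\theta_\pm^2-L^2)}{4\ell^2}\,
\frac{\Gamma(k+p)\,\Gamma(k+p+\nu)}{k!\,\Gamma(p+1)^2\,\Gamma(k+\nu+1)}\,
\frac{\Gamma(1+\ell/n)^4}{\Gamma(1+2\ell/n)^2}\;r_{\rm h}^{2\ell+d-2}\,\big[1+o(1)\big]. \tag{32}
$$

We obtain the imaginary part from the conserved flux, a standard device for narrow resonances. Only the leading near region solution is then needed. The logarithms that obstruct the matching in [18] for integer $2\ell/(d-3)$ play no role.

### B. Proca perturbations

#### 1. Near region

Let $\gamma=\lambda\sigma/L$ and $q=1-\gamma^2r^2$. For a single polarization, Eqs. (8) and (11) give

$$
\sigma c=\gamma rb-a,\qquad fc'=b-\gamma ra. \tag{33}
$$

Where $q\neq0$, these relations determine $(a,b)$ from $(c,c')$. Eq. (11) then turns into the FKKS radial equation

$$
\frac{q}{r^{n+1}}\Big(\frac{r^{n+1}f}{q}c'\Big)'=\Big(\frac{\sigma^2}{f}+\frac{L}{r^2}+\mu^2+\frac{2\gamma\sigma}{q}\Big)c . \tag{34}
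$$

Let $\omega$ range over a small disk around $\omega_k$. Choose a small radius $R$, independent of $r_{\rm h}$, such that $|q-1|\leq\frac12$ for $r\leq R$. In this section we normalize $r_*(R)=\arctan R$. The ingoing solution is $c=e^{-\sigma r_*}\phi$, with $\phi$ analytic and nonzero at the horizon.

Put $x=r_{\rm h}/r$ and $f_0=1-x^n$. Then

$$
\frac{f}{f_0}=1+r_{\rm h}^2+r^2\,\frac{1-x^2}{1-x^n}.
$$

This ratio is $1+O(r^2)$ and its derivative is $O(r)$, uniformly in $r_{\rm h}$. Eq. (34) therefore takes the form

$$
r^{-n-1}(r^{n+1}f_0\phi')'-\frac{L}{r^2}\phi=A_1\phi'+\frac{A_0}{r}\phi , \tag{35}
$$

with $A_0$ and $A_1$ bounded on $[r_{\rm h},R]$, uniformly in $r_{\rm h}$ and $\omega$.

The left side of Eq. (35) is annihilated by the Legendre function

$$
\phi_0=c_{\rm h}\,P_{\ell/n}(2x^{-n}-1),\qquad c_{\rm h}=\frac{\Gamma(1+\ell/n)^2}{\Gamma(1+2\ell/n)}\,r_{\rm h}^\ell . \tag{36}
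$$

This function is positive and increasing, with $\phi_0(r_{\rm h})=c_{\rm h}$. As $r/r_{\rm h}\to\infty$ we have $\phi_0/r^\ell\to1$ and $r\phi_0'/\phi_0\to\ell$. The last ratio depends only on $r/r_{\rm h}$ and is therefore bounded.

Write $\phi=\phi_0\psi$ with $\psi(r_{\rm h})=1$, and set $A_2=A_0+A_1r\phi_0'/\phi_0$. Integrating Eq. (35) gives

$$
\psi'(r)=\frac{1}{r^{n+1}f_0\phi_0^2}\int_{r_{\rm h}}^rs^n\phi_0^2\,\big(A_1s\psi'+A_2\psi\big)\,ds .
$$

Let $K$ bound $|A_1|$ and $|A_2|$, and let $N$ be the maximum of $|\psi|+r|\psi'|$ on $[r_{\rm h},R]$. Since $rf_0\geq r-r_{\rm h}$, we get $|\psi'|\leq KN$, and hence $N\leq1+2KRN$. Decreasing $R$ until $4KR\leq1$, we obtain

$$
|\psi'|\leq2K,\qquad|\psi-1|\leq2Kr . \tag{37}
$$

The data $(c,c')$ at $r=R$ are thus bounded. By Eq. (37), any limit of them as $r_{\rm h}\to0$ generates a solution of the pure AdS equation with $c=r^\ell[1+O(r)]$. That solution is unique, because the other exponent at the origin is $-\ell-n$.

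The ingoing solution therefore converges at $R$ to the regular AdS solution. By Vitali's theorem, the convergence is locally uniform in $\omega$.

#### 2. Far region

On $r\geq R$, Eq. (11) depends analytically on $r_{\rm h}$, including at the regular singular point at infinity. So the Dirichlet solution also converges at $R$ to its pure AdS counterpart, locally uniformly in $\omega$.

To solve the AdS problem we introduce

$$
v=(\ell+\lambda)b-\frac{\beta a}{r}=\ell b+\frac{Lc}{r},\qquad z=Lrb+(\ell+\lambda)\sigma a . \tag{38}
$$

The determinant of this change of variables is $D/\sigma$, where $D=\omega^2(\ell+\lambda)^2-L^2$. At $\omega_k$ we have $D=\theta_\pm^2-L^2$. Moreover,

$$
\theta_+\geq(\ell+n)\omega_k>L,\qquad(\theta_+-L)(\theta_--L)=4Lk(k+\nu).
$$

Thus $D>0$ at $\omega_k$ in all the cases considered, and the change of variables is invertible nearby.

For $f=1+r^2$, Eq. (11) becomes

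$$
f\Big(v'-\frac{\ell-1}{r}v\Big)=-z,\qquad z'+\frac{\ell+n}{r}z=\Big(L-\mu^2+\frac{\omega^2}{f}\Big)v .
$$

Setting $v=2p\ell\,r^{\ell-1}V$ and using $L-\mu^2=p^2-\nu^2$, we find

$$
r^{1-2p}\big(r^{2p-1}fV'\big)'+\Big(p^2-\nu^2+\frac{\omega^2}{f}\Big)V=0 . \tag{39}
$$

The regular solution has $c\simeq r^\ell$ and $b\simeq\ell r^{\ell-1}$, so that $V(0)=1$. The Dirichlet solution has $V=O(r^{-p-\nu})$. At $\omega=\omega_k$ the two are proportional, and

$$
V=f^{-(p+\nu)/2}\;\frac{P_k^{(p-1,\nu)}\big(\frac{1-r^2}{1+r^2}\big)}{P_k^{(p-1,\nu)}(1)} .
$$

The norm of the Jacobi polynomials [19] then gives

$$
\mathcal N\equiv2\omega_k\int_0^\infty\frac{r^{2p-1}V^2}{f}\,dr=\frac{k!\,\Gamma(p)^2\,\Gamma(k+\nu+1)}{\Gamma(k+p)\,\Gamma(k+p+\nu)} . \tag{40}
$$

#### 3. Matching

Take $R$ small enough that $V(R)\neq0$ at $\omega_k$. Use the definitions (38) also for $r_{\rm h}>0$, and let

$$
W(\omega)=R^{n+1}\Big[\Big(\frac zv\Big)_{\rm in}-\Big(\frac zv\Big)_{\rm Dir}\Big]_{r=R}.
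$$

On a small disk and for small $r_{\rm h}$, this function is analytic, and its zeros are the QNM frequencies of the polarization. It converges uniformly to its AdS counterpart $W_0$, which vanishes at $\omega_k$.

In AdS one has $z/v=-fV'/V$. Differentiating Eq. (39) with respect to $\omega$ gives

$$
\Big[r^{2p-1}fV^2\,\partial_\omega\Big(\frac{V'}{V}\Big)\Big]'=-\frac{2\omega\,r^{2p-1}V^2}{f}.
$$

We integrate this over $(0,R)$ for the regular solution and over $(R,\infty)$ for the Dirichlet solution. The result is

$$
\frac{dW_0}{d\omega}(\omega_k)=\frac{\mathcal N}{R^{2\ell-2}V(R)^2}>0 . \tag{41}
$$

By Hurwitz's theorem, $W$ has exactly one zero $\omega_R+i\omega_I$ near $\omega_k$, and this zero tends to $\omega_k$.

For real $\omega$, the root $\lambda$ is real and Eq. (11) conserves $r^{n+1}{\rm Re}(\bar ab)$. This flux vanishes for the Dirichlet solution. For the ingoing solution, Eqs. (12) and (33) give the value $r_{\rm h}^{n+1}\omega^2c_{\rm h}^2/|1-\gamma r_{\rm h}|^2$. Eq. (38) also gives ${\rm Im}(\bar vz)=(D/\omega)\,{\rm Re}(\bar ab)$. On the real axis we therefore have the exact relation

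$$
{\rm Im}\,W(\omega)=\frac{D\,\omega\,r_{\rm h}^{n+1}c_{\rm h}^2}{|1-\gamma r_{\rm h}|^2\,|v_{\rm in}(R)|^2}. \tag{42}
$$

Since $dW/d\omega$ converges uniformly near $\omega_k$,

$$
0=W(\omega_R+i\omega_I)=W(\omega_R)+i\omega_I\Big[\frac{dW_0}{d\omega}(\omega_k)+o(1)\Big].
$$

We take the imaginary part and use $v_{\rm in}(R)\to2p\ell R^{\ell-1}V(R)$. This yields

$$
\omega_I=-\frac{(\theta_\pm^2-L^2)\,\omega_k\,r_{\rm h}^{n+1}c_{\rm h}^2}{4p^2\ell^2\mathcal N}\,\big[1+o(1)\big].
$$

Inserting Eqs. (36) and (40) proves Eq. (32).

#### 4. Comparison with published values

The table compares the leading term of Eq. (32), evaluated at $\ell=1$, $\mu=0.5$ and $r_{\rm h}=0.05$, with the values of $-{\rm Im}\,\omega$ in Appendix B of [18].

| $d$ | Polarization | Eq. (32) | Ref. [18] |
|---|---|---|---|
| 5 | $\lambda_+$, $k=0$ | $6.4\times10^{-6}$ | $7.1\times10^{-6}$ |
| 5 | $\lambda_-$, $k=1$ | $6.3\times10^{-6}$ | $7.9\times10^{-6}$ |
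| 7 | $\lambda_+$, $k=0$ | $3.63\times10^{-7}$ | $3.63\times10^{-7}$ |
| 7 | $\lambda_-$, $k=1$ | $0.98\times10^{-7}$ | $1.03\times10^{-7}$ |

For these entries $\omega_kr_{\rm h}$ lies between $0.15$ and $0.36$, so visible corrections to the leading term are expected.

### C. Maxwell perturbations

The argument of Sec. V B uses only Eq. (11) once $c$ is defined by the first of Eqs. (33). It therefore applies to the scalar-type Maxwell field, with $\mu=0$ and $\lambda=n$. In this case $\omega_k=2k+\ell+n$ and $\theta_+^2-L^2=4(\ell+n)^2(k+n/2)(k+p)$, so that

$$
{\rm Im}\,\omega=-\omega_k\frac{(\ell+n)^2}{\ell^2}\,
\frac{\Gamma(k+p+1)\,\Gamma(k+\ell+n)}{k!\,\Gamma(p+1)^2\,\Gamma(k+n/2)}\,
\frac{\Gamma(1+\ell/n)^4}{\Gamma(1+2\ell/n)^2}\;r_{\rm h}^{2\ell+d-2}\,\big[1+o(1)\big]. \tag{43}
$$

This is the expression obtained by formal matching in [18] for even $d$ and noninteger $2\ell/(d-3)$. It is now proved for every $d\geq5$ and $\ell\geq1$.

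## VI. CONCLUSIONS

For $d\geq5$ we have counted the purely damped scalar-type Proca and Maxwell frequencies of Schwarzschild-AdS that lie below the surface gravity. There is one when $\Delta<0$ and none otherwise, at any radius, mass and multipole. The large black hole Maxwell formula of [18] is recovered as a limit, with an explicit error bound and an extension to massive fields. The rate obeys the optimal bounds (3), and for light Proca fields its minimum over all radii is exactly $2\mu\sqrt{\ell(\ell+d-3)}/(d-3)$.

For small black holes, both coupled Proca polarizations decay at a rate proportional to $r_{\rm h}^{2\ell+d-2}$, with the coefficient given in Eq. (32). The coupled sector has no growing or undamped oscillating modes. Its electromagnetic polarization becomes isospectral to the vector-type sector for large black holes.

We have not classified purely damped modes with $\sigma\geq\kappa$. In $d=4$ with $\ell\geq1$ we have sufficient conditions for a low mode but not the exact count, since Eq. (27) requires $d\geq5$. The corrections to Eq. (32) also remain to be determined.
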